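\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Universal resonances in the quasi-periodic oscillations around rotating traversable wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which resonances between the radial and vertical oscillations of equatorial geodesics must be present around a rotating traversable wormhole. The low order resonances, which the Kerr black hole forbids, have so far been located one metric at a time. We consider any equatorially symmetric wormhole with positive mass at both ends, a non-degenerate minimum of the redshift function, and no circular orbit that lacks a restoring force in both directions. We prove that every ratio of the vertical to the radial frequency between an explicit threshold and unity occurs, for any spin and both senses of rotation. It occurs on a stable circular orbit unless the spacetime has a radially stable light ring. The threshold vanishes for Teo wormholes with radial metric functions, while for the slowly rotating Ellis wormhole it reproduces the reported bound $1.811$ on the inverse ratio. We further derive the coupling between the two oscillations from the metric. For an explicit class of deformed Teo wormholes we prove that it causes an exponential parametric instability at every spin.
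\end{abstract}

\section{Introduction}

The X-ray flux of accreting compact objects shows high-frequency quasi-periodic oscillations (QPOs), often in pairs with commensurate frequencies. Resonance models attribute them to the interaction of the radial and vertical epicyclic motions \cite{AK,AKKLR}. A parametric resonance requires $\omega_r/\omega_\theta=2/n$ and is expected to be strongest for small $n$. Around the Kerr black hole $\omega_r<\omega_\theta$, which rules out $n=1$ and $n=2$.

Deligianni, Kunz, Nedkova, Yazadjiev and Zheleva \cite{DKNYZ} showed that wormholes can evade this restriction. They derived the epicyclic frequencies for Teo's geometry \cite{Teo} with radial metric functions, and located the $n=1,2$ resonances numerically for one choice of these functions. For rotating Ellis wormholes the outcome was different, since the reported bound $\omega_r/\omega_\theta\le1.811$ excludes $n=1$ \cite{DKKNY}. That work asked whether the resonances of wormholes have any general features. Further examples and general frequency formulae are given in \cite{SV,DeFalco}.

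Several related ingredients are known. The circular orbits at a symmetric throat and their radial stability were analysed in \cite{PTT,GKN}, and non-circular orbits in particular wormholes in \cite{Ho,Periodic}. The connection between light rings and the adjacent timelike orbits was established in \cite{DHR,Delgado}. Circular orbits with zero angular momentum, which are central to our argument, are familiar from naked singularities \cite{VSKSA}. Simulations show that accreted gas collects at the throat and can modulate the emission quasi-periodically \cite{Xia}, so this region is observationally relevant.

Our aim is to answer the question of \cite{DKKNY} without choosing a metric. We determine an interval of frequency ratios that a wormhole is forced to possess, allowing for angular dependence, unequal sides and arbitrary spin. We also examine whether the resonances are actually excited, whereas in \cite{DKNYZ,DKKNY} the coupling was postulated.

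Section 2 specifies the geometries. In sections 3 and 4 we describe the perturbations of circular and eccentric orbits. Section 5 contains the existence results I and II, which we apply to particular wormholes and test for sharpness in section 6. The instability results III and IV are proved in section 7, and section 8 concludes.

\section{Rotating traversable wormholes}

We consider the metric
\begin{equation}\label{metric}
ds^2=-N^2dt^2+A^2dl^2+B^2d\theta^2+R^2(d\phi-\omega\,dt)^2 ,\qquad l\in\mathbb R .
\end{equation}
All functions are smooth in $(l,\theta)$ and invariant under $\theta\to\pi-\theta$, and $N,A,B,R$ are positive off the axis. We choose $l$ so that $A=1$ in the equatorial plane. A prime means $\partial_l$, and functions and their derivatives are evaluated at $\theta=\pi/2$ unless the context requires otherwise. For $l\to\pm\infty$ we require
\begin{gather}
N=N_\pm\Big(1-\frac{M_\pm}{|l|}\Big)+O(|l|^{-1-\delta}),\qquad \omega=\omega_\pm+O(|l|^{-3}),\nonumber\\
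\frac{B}{|l|}=1+O(|l|^{-\delta}),\qquad \frac{R}{|l|\sin\theta}=1+O(|l|^{-\delta}),\label{asym}
\end{gather}
with some $\delta>0$ and with expansions that can be differentiated twice. We assume throughout that the masses $M_\pm$ are positive. No field equations are imposed.

Two subclasses will be useful. The wormhole is \emph{mirror symmetric} if all functions are even in $l$. Teo's geometry is of this kind, with $dl=\pm dr/\sqrt{1-b/r}$ on the equator, $B=rK$ and $R=rK\sin\theta$. The wormhole is \emph{round} if $N$, $B$ and $\omega$ depend only on $l$, while $A=1$ and $R=B\sin\theta$. The class studied in \cite{DKNYZ} is both round and mirror symmetric. Its representative there is
\begin{equation}\label{example}
N=e^{-1/r},\qquad \omega=\frac{2a}{r^3},\qquad b=K=1,
\end{equation}
with spin parameter $a\ge0$ and throat at $r=1$.

\section{Circular orbits in the equatorial plane}

A particle of unit mass and angular momentum $L$ evolves in the time $t$ with the Hamiltonian
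\begin{equation}\label{H}
H=\omega L+N\sqrt{1+L^2/R^2+p_l^2/A^2+p_\theta^2/B^2},
\end{equation}
whose value is the energy $E$. We introduce
\begin{equation}
U_L=\omega L+N\gamma,\qquad \gamma=\sqrt{1+L^2/R^2},\qquad v=\frac{L}{\gamma R}.
\end{equation}
Here $U_L$ is the effective potential and $v$ is the orbital velocity seen by an observer with zero angular momentum. By the sense of rotation we mean the sign of $L$. Differentiation gives
\begin{equation}\label{F}
U_L'=\gamma NF,\qquad F(l,v)=\frac{N'}{N}+v\frac{R\omega'}{N}-v^2\frac{R'}{R}.
\end{equation}
The circular orbits are therefore the zeros of $F$, and their orbital frequency is $\omega_0=\partial_LU_L=\omega+Nv/R$.

Near such an orbit $H\simeq U_L+\frac{N}{2\gamma}(p_l^2+p_\theta^2/B^2)$. At fixed $L$ we have $v'=-v(1-v^2)R'/R$, so the epicyclic frequencies are
\begin{align}
\omega_r^2&=\frac N\gamma U_L''=N^2\Big[\partial_lF-v(1-v^2)\frac{R'}R\,\partial_vF\Big],\label{wr}\\
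\omega_\theta^2&=\frac{N\,\partial_\theta^2U_L}{\gamma B^2}=\frac{N^2}{B^2}\Big[\frac{N_{,\theta\theta}}N+v\frac{R\,\omega_{,\theta\theta}}N-v^2\frac{R_{,\theta\theta}}R\Big].\label{wth}
\end{align}
This form of the standard expressions is regular at the throat. It also extends continuously to $v=\pm1$, where it describes the light rings.

For large $|l|$, eq.~(\ref{asym}) shows that the quadratic equation $F=0$ has one root $v$ of each sign, and on both of them
\begin{equation}\label{far}
v^2\sim\frac{M_\pm}{|l|},\qquad L^2\sim M_\pm|l|,\qquad \omega_r^2\sim\omega_\theta^2\sim\frac{N_\pm^2M_\pm}{|l|^3}.
\end{equation}
In particular, for every sufficiently large $|L|$ there is a distant circular orbit on each side.

We will need one condition on the circular orbits.
\begin{description}
\item[(S)] No equatorial circular geodesic with $v\ne0$, timelike or null, has both $\omega_r^2\le0$ and $\omega_\theta^2\le0$.
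\end{description}
Every round wormhole satisfies (S), because (\ref{wth}) gives $\omega_\theta^2=N^2v^2/R^2$. In general, $\omega_r^2+\omega_\theta^2$ equals $\mathrm{Ric}(\zeta,\zeta)$ plus a non-negative term, where $\zeta=\partial_t+\omega_0\partial_\phi$ \cite{VKA,Delgado}. For Einstein gravity with a stationary, axisymmetric, massless phantom field the Ricci term vanishes. There (S) can fail only if both frequencies vanish on the same orbit.

\section{Vertical perturbations of the eccentric orbits}

We call an equatorial orbit \emph{eccentric} if it oscillates between two turning points at which $U_L'\ne0$, with $U_L<E$ in between. We rescale the proper time by $d\lambda=d\tau/B^2$, as in \cite{Mino}, and denote $d/d\lambda$ by a dot. The motion is generated, on its zero level, by
\begin{equation}
\frac{p_\theta^2}2+\frac{B^2}{2A^2}\,(p_l^2+W),\qquad W=A^2\Big[1+\frac{L^2}{R^2}-\frac{(E-\omega L)^2}{N^2}\Big].
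\end{equation}
On the equator $p_l^2+W=0$ and $\dot l^{\,2}=-B^4W$. Linearizing in $\xi=\theta-\pi/2$ we obtain the Hill equation
\begin{equation}\label{hill}
\ddot\xi+w\big(l(\lambda)\big)\,\xi=0,\qquad w=\tfrac12B^2W_{,\theta\theta},
\end{equation}
which is exact in the radial amplitude. On a circular orbit $w=(\gamma B^2/N)^2\omega_\theta^2$. For a round wormhole $w=L^2$ on every orbit.

We define the frequency ratio $\sigma$ of an eccentric orbit as half the mean number of zeros of $\xi$ per radial period. This is the rotation number of (\ref{hill}). It is the same for all non-trivial solutions and depends continuously on the coefficient and its period \cite{JM}. When the orbit shrinks to a radially stable circular one, $\sigma$ tends to $\omega_\theta/\omega_r$, or to zero if $\omega_\theta^2\le0$. The $n$-th parametric resonance corresponds to $\sigma=n/2$.

Let us show that $\sigma$ diverges at a separatrix. Consider eccentric orbits whose constants converge to $(E,L)$ with $L\neq0$. Suppose that their radial ranges converge to an interval of positive length containing a point $p$ with
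\begin{equation}\label{sep}
U_L(p)=E,\qquad U_L'(p)=0 .
\end{equation}
Since $U_L\le E$ on this interval, $U_L''(p)\le0$, and (S) implies $w(p)>0$. Hence $w\ge c>0$ in a fixed neighbourhood of $p$, for all orbits close enough to the limit. In the limit $W=O((l-p)^2)$. By Fatou's lemma the time $\Delta\lambda=\int dl/(B^2\sqrt{-W})$ of one passage through the neighbourhood tends to infinity. By Sturm's comparison theorem $\xi$ has at least $\sqrt c\,\Delta\lambda/\pi-1$ zeros during each passage. Therefore $\sigma\to\infty$.

We will also use the deformation
\begin{equation}\label{conf}
ds^2\to\Big(1+\epsilon f(l)\frac{\cos^2\theta}{B^2}\Big)ds^2,\qquad w\to w+\epsilon f .
\end{equation}
The second relation holds because $W$ changes by $\epsilon fA^2\cos^2\theta/B^2$. The deformation preserves all equatorial orbits. Being conformal, it also preserves all light rays, and hence the shadow.

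\section{Range of the frequency ratio}

Positivity of the masses implies $N'<0$ for large negative $l$ and $N'>0$ for large positive $l$. Thus $N$ has a minimum in the equatorial plane. Let $l_0$ be a local minimum, and assume that it is non-degenerate, $N''(l_0)>0$. By (\ref{F})--(\ref{wth}) it carries a circular orbit with $L=0$, $\omega_r^2=NN''$ and $\omega_\theta^2=NN_{,\theta\theta}/B^2$. We define the threshold
\begin{equation}\label{s0}
\sigma_0^2=\frac{\max\{0,N_{,\theta\theta}\}}{B^2N''}\bigg|_{l_0},\qquad \sigma_0\geq0 .
\end{equation}

Fix $q$ with $\sigma_0<q<1$. We take $L\ge0$, the other sign being analogous. By the implicit function theorem $l_0$ continues to a maximal branch $l(L)$, $0\le L<L_*$, of non-degenerate minima of $U_L$. If $\omega_\theta^2=q^2\omega_r^2$ somewhere on the branch, we have a stable circular orbit with ratio $q$. Otherwise continuity gives
\begin{equation}\label{ineq}
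\omega_\theta^2<q^2\omega_r^2
\end{equation}
on the whole branch, and we examine the consequences.

First, (\ref{far}) is incompatible with (\ref{ineq}), so $l(L)$ stays in a compact interval. As $L\to L_*$ the pair $(l,v)$ therefore has an accumulation point. This point is a circular geodesic with $v>0$, $\omega_r^2\ge0$ and $\omega_\theta^2\le q^2\omega_r^2$. Condition (S) excludes $\omega_r=0$, so the geodesic is radially stable.

If $L_*$ were finite, this geodesic would be a non-degenerate minimum of $U_{L_*}$. The locally unique curve of critical points through it would extend the branch, contradicting maximality. Hence $L_*=\infty$ and $v\to1$. The accumulation point is a radially stable light ring.

Now choose $L$ so large that there are distant circular orbits on both sides of the compact interval. Then $U_L$ has nearest critical points $p_-<l(L)<p_+$. Raising $E$ from $U_L(l(L))$ to $\min\{U_L(p_-),U_L(p_+)\}$ produces a continuous family of eccentric orbits. It starts with $\sigma<q$ by (\ref{ineq}), and it ends at a separatrix (\ref{sep}), where $\sigma\to\infty$. One of its members has $\sigma=q$. This proves our main result.

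\begin{description}
\item[I.] \emph{Let the wormhole (\ref{metric}), (\ref{asym}) have positive masses, satisfy (S) and possess a non-degenerate equatorial minimum of $N$. Then every ratio $q\in(\sigma_0,1)$ is attained by a circular or eccentric orbit of each sense of rotation. It is attained by a stable circular orbit unless there is a light ring of that sense with $\omega_r^2>0$ and $\omega_\theta^2\le q^2\omega_r^2$.}
\end{description}

The inequality $q<1$ was used only to confine the branch. Hence $q=1$ is also covered if $\sigma_0<1$ and the distant orbits obey the Kerr ordering $\omega_r<\omega_\theta$.

For round wormholes (S) is automatic and $\sigma_0=0$. They possess the $n=1$ parametric resonance and all forced resonances $\omega_r:\omega_\theta=k:1$ with $k\ge2$, whatever their spin and sense of orbital rotation.

Mirror symmetry removes the upper limit on the ratio. An eccentric orbit that crosses $l=0$ has turning points $\pm l_1$. Such orbits form the open set $\mathcal O$ of pairs $(L,l_1)$, $l_1>0$, with
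\begin{equation}\label{O}
U_L<U_L(l_1)\ \text{ on }[0,l_1),\qquad U_L'(l_1)>0 .
\end{equation}
Take a point of $\mathcal O$ with $L\ne0$. Join it by a straight segment to the pair $(L,l)$ of a distant circular orbit of the same sense, which is not in $\mathcal O$. At the first point outside $\mathcal O$ the inequalities (\ref{O}) hold weakly and one of them is saturated. This gives a point $p$ obeying (\ref{sep}), so $\sigma$ takes every value above its initial one on the way.

If $N''(0)>0$, we can start with small $L$ and $l_1$, where $\sigma$ is arbitrarily close to $\sigma_0$. For a round wormhole it suffices instead that the throat is redshifted, $N(0)<N_+$. Indeed, choose a regular value of $N$ in $(N(0),N_+)$ and let $l_1$ be the first positive point where it is reached. Then $(0,l_1)\in\mathcal O$, and $w=L^2$ gives $\sigma\to0$ as $L\to0$.

\begin{description}
\item[II.] \emph{In a mirror symmetric wormhole with positive mass, (S) and $N''(0)>0$, orbits crossing $l=0$ attain every ratio in $(\sigma_0,\infty)$ in each sense of rotation. In a round mirror symmetric wormhole with positive mass and $N(0)<N_+$, they attain every positive ratio with no further assumption.}
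\end{description}

\section{Properties of particular wormhole geometries}

In the mirror symmetric case the branch used in the proof of I is explicit. Since $F(0,v)=0$ for all $v$, the throat carries a continuum of circular orbits \cite{PTT,GKN}. With $s=\omega_0-\omega$ and $|s|<N/R$, eqs.~(\ref{wr}) and (\ref{wth}) become
\begin{align}
\omega_r^2&=NN''+R^2\omega''s-RR''s^2,\label{throat}\\
B^2\omega_\theta^2&=NN_{,\theta\theta}+R^2\omega_{,\theta\theta}\,s-RR_{,\theta\theta}\,s^2 .\nonumber
\end{align}
Thus $\omega_r^2$ is a quadratic function of the orbital frequency. For a Teo wormhole with $K=1$ we have $RR''=(1-b_{,r})/2$ at the throat, so $d^2\omega_r^2/d\omega_0^2=b_{,r}-1$. Three pairs $(\omega_0,\omega_r)$ on this branch determine the flare-out of the throat without knowledge of the mass.

For the wormhole (\ref{example}) the throat orbits have
\begin{equation}
\omega_0=2a+s,\qquad \omega_\theta=|s|,\qquad \omega_r^2=\tfrac12\,(e^{-2}-6as-s^2),\qquad |s|<e^{-1}.
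\end{equation}
For any $\kappa>0$ and $a\ge0$ the resonance $\omega_r=\kappa\,\omega_\theta$ is located at
\begin{equation}
s=\frac{\sqrt{9a^2+(2\kappa^2+1)e^{-2}}-3a}{2\kappa^2+1}\in(0,e^{-1}).
\end{equation}

The same branch produces new orderings. For $a>0$ we have $|\omega_0|>\omega_\theta$ when $s>-a$, and the reverse when $s<-a$. At $s=-a$ the radial frequency is the largest of the three. It becomes the smallest near its positive zero. It also becomes the smallest as $s\to-e^{-1}$, provided $3ae^{-1}<(e^{-1}-2a)^2$. By continuity all six orderings of $|\omega_0|$, $\omega_r$ and $\omega_\theta$ occur on stable orbits of a single spacetime when $0<a<(7-\sqrt{33})/(8e)$. Four of them were found in \cite{DKNYZ}.

Away from the throat we set $u=1/r$. Solving $F=0$ for $a$ and substituting in (\ref{wr}) gives the resonance curves of \cite{DKNYZ} in closed form,
\begin{equation}\label{disk}
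a=\frac{(u-v^2)e^{-u}}{6vu^2},\qquad \frac{\omega_r^2}{\omega_\theta^2}=\frac{(1-u)(2u+u^2-v^2-2uv^2-v^4)}{v^2}.
\end{equation}
The last bracket vanishes at $u=1$ for $v^2=(\sqrt{21}-3)/2$, which recovers their value $a=0.0144$. For $a=0$ the squared ratio is $(1-u)(1-2u)<1$. In the static limit the circular $n=1,2$ resonances therefore lie only at the throat.

The light ring exception in I cannot be dropped. Take $N=e^{-m/r}$, $\omega=0$, $b=K=1$ with $m>3$. Then $\omega_r^2/\omega_\theta^2$ equals $(1-1/r)(1-2m/r)<1$ away from the throat and $(m/v^2-1)/2$ on it. The ratios $q\in(0,1)$ missed by the timelike circular orbits are exactly those with $q^2\ge2/(m-1)$. This bound is the value of $\omega_\theta^2/\omega_r^2$ on the stable light ring at the throat, as I allows.

Nor can the threshold be lowered for circular orbits. Apply (\ref{conf}) to (\ref{example}) with $a=0$, $f=1/r$ and $0<\epsilon<1/2$. Then $\sigma_0^2=2\epsilon$. The throat orbits have $\omega_\theta^2/\omega_r^2=2\epsilon+2v^2/(1-v^2)$, and all other stable circular orbits have $\omega_\theta>\omega_r$.

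Finally we evaluate the threshold for the slowly rotating symmetric Ellis wormhole \cite{KS}. The static solution has $N=1$ and $B^2=1+l^2$, and at first order in the spin $\omega'\propto(1+l^2)^{-2}$. The Ricci tensor vanishes along the normal to the maximal slices $t=\mathrm{const}$. The lapse therefore obeys $\Delta N=R^2|\nabla\omega|^2/(2N)$ on them. At second order $N-1$ is a positive multiple of the even decaying solution $\chi=\chi_0(l)+\chi_2(l)P_2(\cos\theta)$ of
\begin{equation}\label{ellis}
\big((1+l^2)\chi'\big)'+\Delta_{S^2}\chi=\frac{1-P_2(\cos\theta)}{(1+l^2)^2}.
\end{equation}
The homogeneous quadrupole equation has the solution $Q=(3l^2+1)\operatorname{arccot}l-3l$, which decays as $l\to+\infty$ and has $Q'(0)=-4$. Green's identity on $l>0$ and the substitution $l=\cot x$ give
\begin{equation}
4\chi_2(0)=\int_0^\infty\!\frac{Q\,dl}{(1+l^2)^2}=\int_0^{\pi/2}\!\big[(2+\cos2x)\,x-3\sin x\cos x\big]dx=\frac{\pi^2}4-2 .
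\end{equation}
At the equator of the throat $\chi_{,\theta\theta}=3\chi_2(0)$, and (\ref{ellis}) reads $\chi''+\chi_{,\theta\theta}=3/2$. In the limit of slow rotation we thus obtain
\begin{equation}
\frac1{\sigma_0}=\sqrt{\frac{16-\pi^2}{\pi^2-8}}\simeq1.811 .
\end{equation}
This agrees with the maximal value of $\omega_r/\omega_\theta$ reported in \cite{DKKNY}. The difference between the Teo and Ellis wormholes observed there is accounted for by one number. The angular dependence of $N$ raises $\sigma_0$ from zero to above $1/2$, so the $n=1$ resonance is no longer forced.

\section{Parametric resonances}

A commensurability does not by itself excite the vertical motion. For round wormholes $w=L^2$ is constant, so (\ref{hill}) has no exponentially growing solution at any radial amplitude. In the geometries of \cite{DKNYZ} the coupling must therefore come from non-geodesic forces, as in the model of \cite{AKKLR}. We now show that an angular dependence of the metric can supply it.

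Let $\lambda=0$ and $\lambda=T$ be consecutive turning points. Then $w$ is even about both and has period $2T$. Let $y_1,y_2$ solve (\ref{hill}) with initial data $(y,\dot y)=(1,0)$ and $(0,1)$. We introduce continuous phases by
\begin{equation}
y_i=\varrho_i\sin\vartheta_i,\qquad \dot y_i=\varrho_i\cos\vartheta_i,\qquad \vartheta_1(0)=\frac\pi2,\quad\vartheta_2(0)=0 .
\end{equation}
For a positive integer $k$ we put
\begin{equation}
\alpha_1=\vartheta_1(T)-\frac{(k+1)\pi}2,\qquad \alpha_2=\vartheta_2(T)-\frac{k\pi}2 .
\end{equation}
The Wronskian equals one, so $0<\vartheta_1-\vartheta_2<\pi$ and $|\alpha_1-\alpha_2|<\pi/2$.

We use two classical facts about even Hill equations \cite{MW,Eastham}. First, $\alpha_1=0$ and $\alpha_2=0$ are the edges of the $k$-th instability interval. The mean number of zeros per period is less than $k$ if both $\alpha_i$ are negative, greater than $k$ if both are positive, and equal to $k$ otherwise. Second, half the trace of the monodromy matrix is $D=(y_1\dot y_2+\dot y_1y_2)(T)$. It follows that, at $\lambda=T$,
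\begin{equation}\label{D}
D^2-1=4y_1\dot y_1y_2\dot y_2=-\varrho_1^2\varrho_2^2\sin2\alpha_1\sin2\alpha_2 .
\end{equation}
If $\alpha_1\alpha_2<0$, both $|\alpha_i|$ are smaller than $\pi/2$. Then $|D|>1$ and the orbit is exponentially unstable. This condition persists under small changes of the orbit and of the metric.

Consider an orbit with $\sigma=n/2$, so that $\alpha_1\alpha_2\le0$ for $k=n$. Under a change of $w$ we have $\frac{d}{d\lambda}(\dot y\,\delta y-y\,\delta\dot y)=y^2\delta w$. For the deformation (\ref{conf}) this gives
\begin{equation}
\frac{d\alpha_i}{d\epsilon}\Big|_{\epsilon=0}=\frac1{\varrho_i^2(T)}\int_0^Tf\big(l(\lambda)\big)\,y_i^2\,d\lambda .
\end{equation}
The functions $y_1^2$ and $y_2^2$ are linearly independent and $l(\lambda)$ is monotonic on $[0,T]$. A smooth $f$ of compact support can therefore give the two derivatives any prescribed values. In particular we can arrange $\alpha_1\alpha_2<0$ for all small $\epsilon>0$. This is the usual mechanism for opening an instability interval \cite{Simon}.

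For $k=1$ we can avoid perturbation theory, using a property known for single-well potentials \cite{Huang}. Suppose that $\alpha_1=\alpha_2=0$. Then $y_1(T)=\dot y_2(T)=0$. Both solutions are positive on $(0,T)$, since the phases cross multiples of $\pi$ only upwards. On the other hand,
\begin{equation}
0=\big[\dot y_1\dot y_2+w\,y_1y_2\big]_0^T=\int_0^T\dot w\,y_1y_2\,d\lambda ,
\end{equation}
which is impossible if $w$ is strictly monotonic on $[0,T]$. Along a continuous family of such orbits leading from $\sigma<1/2$ to $\sigma>1/2$, the sum $\alpha_1+\alpha_2$ passes through zero. The two terms cannot both vanish there, so $\alpha_1\alpha_2<0$.

For an orbit crossing $l=0$ in a mirror symmetric wormhole, $w$ has half the radial period. Odd $n$ then corresponds to a non-integer number of zeros per period of $w$, and the vertical motion is bounded. The last argument applies with $T$ equal to the time from the turning point to $l=0$, and $k=1$ now means $\sigma=1$. We have proved the following.

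\begin{description}
\item[III.] \emph{An eccentric orbit with $\sigma=n/2$ is exponentially unstable, or becomes so after an arbitrarily small deformation (\ref{conf}), which need not preserve mirror symmetry. A continuous family of eccentric orbits on which $\sigma-1/2$ takes both signs contains unstable orbits if $w$ is strictly monotonic in $l$ on each of them. For orbits crossing $l=0$ in a mirror symmetric wormhole the same holds with $\sigma-1$ and $|l|$ in place of $\sigma-1/2$ and $l$.}
\end{description}

Let us apply this to a round mirror symmetric wormhole with $B'>0$ for $l>0$ and $N''(0)>0$. We deform it with $f=1/B$ and $\epsilon>0$, which keeps it within Teo's class. Then $w=L^2+\epsilon/B$ is positive and strictly decreasing in $|l|$. Condition (S) holds, since the light rings are unchanged. Eq.~(\ref{s0}) gives $\sigma_0^2=\epsilon N/(B^5N'')$ at $l=0$. Whenever $\sigma_0<1$, the family constructed in the proof of II meets the hypothesis of III.

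\begin{description}
\item[IV.] \emph{Multiply the metric of any such wormhole by $1+\epsilon\cos^2\theta/B^3$, where $0<\epsilon<(B^5N''/N)|_{l=0}$. Then for each sense of rotation there is an open set of throat-crossing orbits that are exponentially unstable through the $n=2$ parametric resonance. For the wormhole (\ref{example}) this holds for $0<\epsilon<1/2$ and every spin.}
\end{description}

The same deformation excites $n=1$ in the disk of (\ref{example}) when $a\ge1/2$ and $\epsilon>0$ is small. Indeed, (\ref{disk}) gives $v<1/3$ and $\omega_r^2>4\omega_\theta^2$ on the co-rotating orbit at $r=2$. Since $\omega_r^2/\omega_\theta^2$ tends to zero at the throat, a segment of stable circular orbits leads inwards to $\omega_r=\omega_\theta$. Orbits of small radial amplitude about this segment form a family to which III applies.

For a small radial amplitude $d$, eq.~(\ref{hill}) reduces at leading order to the Mathieu equation of the resonance models, written in the time $\lambda$. Its coupling constant $h$, the relative modulation of $w$, is now fixed by the metric:
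\begin{equation}
h=\frac{w'}{w}\,d\quad(n=1),\qquad h=\frac{w''}{4w}\,d^2\quad(n=2\text{ at a mirror symmetric throat}).
\end{equation}
The derivatives are taken at fixed $E$ and $L$. In both cases the modulation has twice the vertical frequency. To this order the maximal growth rate in the time $t$ is therefore $|h|\omega_\theta/4$ \cite{LL}.

\section{Conclusion}

We have shown that the low order resonances found for particular wormholes have a common origin. Two attracting ends force a minimum of the redshift function. The orbits that emerge from this minimum sweep out all frequency ratios between the local threshold $\sigma_0$ and unity. Under condition (S) only a radially stable light ring can remove one of these ratios from the circular orbits, and it then reappears on an eccentric orbit. Teo wormholes with radial metric functions, positive mass and a redshifted throat possess every ratio, even without rotation.

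In that class geodesic motion leaves the parametric resonances unexcited. An angular deformation that changes neither the shadow nor the equatorial orbits turns them into exponential instabilities. Our results concern test particles and linear vertical perturbations. The saturation of the instability in a fluid disk, and the resulting amplitude of the X-ray signal, remain to be determined.

\end{document}
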